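\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\title{Lightlike noncommutativity without zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a lightlike noncommutative theory as the strong field limit of a charge in a crossed field. For an almost periodic probe potential, scaled so as to keep the noncommutativity finite, we prove that the S--matrix is asymptotic in operator norm to a product of Moyal exponentials, ordered by the phase velocities in the probe. We find the optimal rate and give an extension to finite pulses. Contrary to earlier expectations, the noncommutativity is carried by modes of nonzero lightfront momentum, while the zero modes on their own do not see the field.
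\end{abstract}

\section{Introduction}
Place a charge in a constant electromagnetic field, let it feel a further potential $V$, and make the field very strong. If the field is magnetic the outcome is well understood. The particle is confined to a Landau level, the guiding centre coordinates fail to commute, and the dynamics is generated by $V$ evaluated on these coordinates. This is the Peierls substitution \cite{Peierls,DJ}, and the basic example of noncommutativity arising from spectral flow \cite{HI}. If the field is instead crossed, of strength $F$, deleting the kinetic term from the action suggests the lightlike \cite{AGM} commutator $[x^+,x^1]=i/eF$. There are now no Landau levels, though, and no gap. Heinzl, Ilderton and Marklund examined this limit in \cite{HIM}. They argued that all modes with $p_-\neq0$ decouple, so that any noncommutative theory would have to be one of lightfront zero modes, and left open whether such a theory exists. Bachas and Hull had earlier singled out the zero modes as the only asymptotic states in this background \cite{BH}. Noncommuting spacetime coordinates have also been obtained by a choice of worldline gauge \cite{PS}, and by quantising the action with its kinetic term already removed \cite{Sykora}. To our knowledge, lightlike noncommutative dynamics has not been derived as a limit of the full quantum theory of the particle.

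We will give such a derivation, beginning with the crossed field analogue of the guiding centre. We then state our main result, an explicit formula for the limiting S--matrix which replaces the Peierls substitution, and prove it nonperturbatively in the probe. It holds for any mass and involves only modes with $p_-\neq 0$. After some examples, including a field of finite duration, we return to the zero modes and show that their theory is independent of $F$.

\section{A particle in a crossed field}
We use $x^\pm=x^0\pm x^3$ and a potential linear in $x^+$, with signs such that the kinetic momentum is $-i\partial_1+eFx^+$ and $eF>0$. As a probe we add a second component $eA_+=V(x^+,x^1)$. The momenta $p_-$ and $p_2$ are conserved, and for $p_->0$ the Klein--Gordon equation is exactly
\be\label{KG}
 i\partial_+\phi=\bigg[\frac{(-i\partial_1+eFx^+)^2+p_2^2+m^2}{4p_-}+V(x^+,x^1)\bigg]\phi\;.
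\ee
A scalar probe $\delta m^2=4p_-V$ gives the same equation. So do the dynamical components $\gamma^+\psi$ of a Dirac field, since the spin term in the squared Dirac equation is proportional to $\gamma^+\gamma^1$ and is killed by $\gamma^+$.

What should be held fixed as $F$ grows? The expected commutator survives only if the probe varies over an area of order $1/eF$ in the $(x^+,x^1)$ plane. We therefore choose a length $\ell$ and set
\be\label{scale}
 t=eF\ell\,x^+\;,\qquad x=\frac{x^1}{\ell}\;,\qquad \lambda=4p_-eF\ell^3\;,\qquad V=eF\ell\,\lambda^{-1/2}\,U(t,x)\;.
\ee
The term $p_2^2+m^2$ contributes only a phase. Dropping it, and writing $p=-i\partial_x$, the Hamiltonian on $L^2(\mathbb{R})$ becomes
\be\label{H}
 H(t)=\frac{\Pi^2}{\lambda}+\frac{1}{\sqrt\lambda}\,U(t,x)\;,\qquad \Pi:=p+t\;.
\ee
Our limit is $\lambda\to\infty$ at fixed $U$, which is $F\to\infty$ at fixed $p_-$ and $\ell$. For a massive particle $\lambda=2\chi(m\ell)^3$, where $\chi=2eFp_-/m^3$ is the usual invariant measure of field strength \cite{Ritus}. The probe is a ripple on the background, of relative size $\lambda^{-1/2}$. We take it to be a real, countable sum of waves with wave vectors $k=(\omega,q)$, $q\neq0$,
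\be\label{U}
 U(t,x)=\sum_k c_k\,e^{i(\omega t+qx)}\;,\qquad N:=\sum_k|c_k|\big(|q|^{-3/2}+q^4\big)<\infty\;.
\ee
This covers every smooth $U$ which is periodic in both $t$ and $x$, once its average over $x$, which is pure gauge, is removed. There is no condition on the frequencies.

Evolution without the probe is given by $G_0(t)=\exp(-i\Pi^3/3\lambda)$, which we use to define the interaction picture. Since $G_0^\dagger xG_0=x+\Pi^2/\lambda$, the orbit is a parabola,
\be
 \big(t,\,G_0^\dagger xG_0\big)=Y+\gamma(\Pi)\;,\qquad \gamma(u):=(u,\,u^2/\lambda)\;,\qquad Y=(Y^+,Y^1):=(-p,\,x)\;.
\ee
The constants of motion $Y$ give the time and place at which the particle turns around. They obey $[Y^+,Y^1]=i$. In the original units, $X^+=Y^+/eF\ell$ and $X^1=\ell Y^1$, this is
\be\label{NC}
 [X^+,X^1]=\frac{i}{eF}\;.
\ee
So although $x^+$ is a parameter, as stressed in \cite{HIM}, the turning time is an operator. Plane waves in $Y$ multiply according to the Moyal rule
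\be
 e^{ik\cdot Y}e^{ik'\cdot Y}=e^{-\frac{i}{2}k\wedge k'}\,e^{i(k+k')\cdot Y}\;,\qquad k\wedge k':=\omega q'-q\omega'\;.
\ee
This much is kinematics, and not new. It expresses the noncommutativity of space and time translations in an electric field \cite{AM}, see \cite{BH} for the null case, and a similar time--energy plane appears in adiabatic scattering \cite{AEGS}. The question is whether the dynamics reduces to this plane. Let $H_I=\lambda^{-1/2}G_0^\dagger UG_0$, which is bounded and strongly continuous in $t$, and let $G(t)$ solve $i\partial_tG=H_IG$ with $G(0)=1$. We are interested in the strong limit
\be
 S=\lim_{t\to\infty,\ t'\to-\infty}G(t)G(t')^\dagger\;.
\ee

\section{Lightlike noncommutativity}
We first look at the spectrum, to see what to expect. The energy $\Pi^2/\lambda$ of every state eventually grows without bound, which is the flow found in \cite{HIM}. Transitions, however, are governed by energy differences. The wave $k$ connects levels whose detuning is $\omega+(2q\Pi+q^2)/\lambda$, and this passes through zero once. To leading order it does so when the velocity $2\Pi/\lambda$ of the particle equals the phase velocity of the wave, that is at $\Pi=u_k$, where
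\be
 v_k:=-\frac{\omega}{q}\;,\qquad u_k:=\frac{\lambda v_k}{2}\;.
\ee
Such successive crossings are familiar from tilted optical lattices \cite{BKMW}. Each lasts for a time of order $\lambda^{1/2}$, while different velocities are reached at times of order $\lambda$ apart. Each wave should therefore act as a thin phase grating, as in Raman--Nath diffraction \cite{RN}. Its strength is a Fresnel integral,
\be\label{w}
 w_k:=\tilde c_kI_q\;,\qquad \tilde c_k:=c_k\,e^{-i\lambda\omega^2/4q}\;,\qquad I_q:=\int\!\ud\sigma\,e^{iq\sigma^2}=\sqrt{\frac{\pi}{|q|}}\,e^{\frac{i\pi}{4}\mathrm{sgn}\,q}\;.
\ee
We collect the waves of equal velocity into self--adjoint operators $W_v$, and multiply their exponentials with larger $v$ standing to the left,
\be\label{Sstar}
 W_v:=\sum_{k:\,v_k=v}w_k\,e^{ik\cdot Y}\;,\qquad S_\star:=\overleftarrow{\prod_v}\;e^{-iW_v}\;.
\ee
The product converges in norm because $\sum_k|w_k|<\infty$, even if the velocities are dense. Our main result is the following.

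\medskip
{\it There are constants $\lambda_0$ and $C$, depending only on an upper bound for $N$, such that for $\lambda\geq\lambda_0$ the operator $S$ exists, is unitary, and obeys}
\be\label{main}
 \|S-S_\star\|\leq C\lambda^{-1/2}
\ee
{\it in operator norm. The exponent $1/2$ cannot be improved.}
\medskip

The probe need not be small, and the estimate is uniform over all states. The parameter $\lambda$ survives in $S_\star$ only through the phases of the numbers $w_k$. Since $k\wedge k'=qq'(v_{k'}-v_k)$, waves of equal velocity commute, and $S_\star$ is the Weyl quantisation of the ordered Moyal product of the ordinary functions $e^{-iW_v(y)}$. Equivalently, it is the evolution operator of the action
\be
 \int\!\ud v\ \bigg[Y^1\frac{\ud Y^+}{\ud v}-\sum_{v'}\delta(v-v')\,W_{v'}(Y)\bigg]\;,
\ee
which is linear in derivatives. The kinetic momentum, frozen by the gap in a magnetic field, has here become the clock, and the $(x^+,x^1)$ plane has become phase space. The ordering is essential: $S_\star$ differs from the unordered exponential $\exp(-i\sum_vW_v)$ at second order in $U$, by $-\frac12\sum_{v<v'}[W_{v'},W_v]$.

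\section{Taking the limit}
We now prove (\ref{main}). The difficulty is that $\|H_I\|$ is not integrable in time, so the Dyson series for $S$ gives no control. We first reduce the problem to one for ordinary functions, and then solve that problem approximately. Throughout, $\lambda\geq\max(1,4N^2)$, and $C$ denotes constants depending only on an upper bound for $N$.

Let $K=(\Omega,Q)$ run over the finite sums of wave vectors $k$, and define the unitary operators
\be\label{Z}
 Z_K:=G_0^\dagger\,e^{i(\Omega t+Qx)}\,G_0\;e^{-iK\cdot\gamma(\Pi)}=e^{iQx}\,e^{-i\Omega p}\,e^{i(Q^2\Pi+Q^3/3)/\lambda}\;.
\ee
Then $H_I=\sum_kZ_k\cV_k(\Pi)$, with $\cV_k(u):=\lambda^{-1/2}c_ke^{ik\cdot\gamma(u)}$. We have $g(\Pi)Z_K=Z_K\,g(\Pi+Q)$ for any bounded $g$. Writing $\langle A\rangle_\psi=\langle\psi,A\psi\rangle$, the Cauchy--Schwarz inequality therefore gives
\be\label{CS}
 |\langle\psi,Z_K\,g(\Pi)\varphi\rangle|\leq\big\langle|g|(\Pi-Q)\big\rangle_\psi^{1/2}\,\big\langle|g|(\Pi)\big\rangle_\varphi^{1/2}\;.
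\ee

\subsection{The kinetic momentum as a clock}
Let $f\geq0$ be bounded, continuous and integrable. For a fixed vector $\varphi$ we have $\int\ud t\,\langle f(\Pi)\rangle_\varphi=\|f\|_1\|\varphi\|^2$, because $\Pi=p+t$. We claim that the probe can at most double this: for $\psi(t)=G(t)\psi$,
\be\label{clock}
 \int\!\ud t\ \langle f(\Pi)\rangle_{\psi(t)}\leq2\,\|f\|_1\|\psi\|^2\;.
\ee
We use the positive commutator method \cite{Kato}. Take $\|\psi\|=1$, restrict the integral to $|t|\leq t_0$, and let $n$ be the best constant in place of $2$, over all $f$ and $\psi$. It is finite: inserting $\psi(t)=\psi-i\int_0^t\ud t'\,H_I\psi(t')$ and using Minkowski's inequality gives $n^{1/2}\leq1+2t_0\sup\|H_I\|$. Now put $h(u)=\int_{-\infty}^uf$. Then
\be
 \frac{\ud}{\ud t}\langle h(\Pi)\rangle_{\psi(t)}=\langle f(\Pi)\rangle_{\psi(t)}+i\sum_k\Big\langle Z_k\cV_k(\Pi)\big[h(\Pi)-h(\Pi+q)\big]\Big\rangle_{\psi(t)}\;.
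\ee
The left side integrates to at most $\|f\|_1$. The function $h(u)-h(u+q)$ has $L^1$ norm $|q|\|f\|_1$, so by (\ref{CS}) the $k$th term on the right integrates to at most $\lambda^{-1/2}|qc_k|\,n\|f\|_1$ in modulus. Hence $n\leq1+\lambda^{-1/2}Nn\leq1+n/2$. Thus $n\leq2$ for every $t_0$, which is (\ref{clock}).

\subsection{From operators to functions}
Let $y=(y^+,y^1)$ be a commuting variable. To a function $a(u,y)=\sum_Ka_K(u)e^{iK\cdot y}$ we associate an operator and a family of norms,
\be
 \hat a(t):=\sum_KZ_K\,a_K(\Pi)\;,\qquad \|a\|_{r,\nu}:=\sum_K(1+|Q|)^r\,\|a_K\|_{L^\nu(\ud u)}\;.
\ee
Clearly $\|\hat a(t)\|\leq\|a\|_{0,\infty}$. H\"older's inequality gives $\|ab\|_{r,\nu}\leq\|a\|_{r,\nu_1}\|b\|_{r,\nu_2}$ when $1/\nu=1/\nu_1+1/\nu_2$. Derivatives with respect to $y^1$ will be written $\partial$, or with a prime, and each costs one unit of $r$.

The function with coefficients $\cV_k$ is $\cV=\lambda^{-1/2}U(y+\gamma(u))$. The first form of (\ref{Z}) shows that $H_I\hat b=\widehat{\cV b}$, and the second that $i\partial_tZ_K=-(Q^2/\lambda)Z_K$. Hence
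\be\label{L}
 (i\partial_t-H_I)\,\hat b=\widehat{\cL b}\;,\qquad \cL:=i\partial_u+\lambda^{-1}\partial^2-\cV\;.
\ee
This holds strongly if the $b_K$ are continuously differentiable, with $\|b\|_{2,\infty}$ and $\|\partial_ub\|_{0,\infty}$ finite. Put $\rho=\cL b$, so that $\partial_t(G^\dagger\hat b)=-iG^\dagger\hat\rho$. We pair this with an arbitrary unit vector, integrate, and apply (\ref{CS}) and (\ref{clock}), to find
\be\label{transfer}
 \Big\|\big[G^\dagger\hat b\,\varphi\big]_{t_1}^{t_2}\Big\|\leq\sqrt2\sum_K\|\rho_K\|_1^{1/2}\bigg(\int_{t_1}^{t_2}\!\ud t\ \big\langle|\rho_K|(\Pi)\big\rangle_\varphi\bigg)^{1/2}\leq\sqrt2\,\|\rho\|_{0,1}\|\varphi\|\;.
\ee
If $\|\rho\|_{0,1}<\infty$, dominated convergence in the middle expression also shows that $G^\dagger\hat b$ has strong limits as $t\to\pm\infty$. It remains to find a $b$ for which $\|\cL b\|_{0,1}$ is small.

\subsection{An approximate solution}
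We compare $\cV$ with a sequence of kicks. Let $\eta\geq0$ be smooth and even, with unit integral and support in $[-\epsilon,\epsilon]$, where $\epsilon\leq1$. No constant $C$ will depend on $\epsilon$. Define, coefficient by coefficient,
\be
 M:=\sum_kw_k\,\eta(u-u_k)\,e^{ik\cdot y}\;,\qquad \Theta:=\int_{-\infty}^u(\cV-M)\;,\qquad \Phi:=\int_{-\infty}^u\Theta\;.
\ee
With $\sigma=(u-u_k)/\sqrt\lambda$, completing the square gives $\cV_k=\lambda^{-1/2}\tilde c_ke^{iq\sigma^2}$. The integrals are therefore expressed by
\be
 E_q(\sigma):=\int_{-\infty}^\sigma\!\ud z\,e^{iqz^2}-\theta(\sigma)I_q\;,\qquad D_q(\sigma):=\int_{-\infty}^\sigma\!\ud z\,E_q(z)=\sigma E_q(\sigma)-\frac{e^{iq\sigma^2}}{2iq}\;,
\ee
where $\theta$ is the step function. Integration by parts gives $E_1=e^{i\sigma^2}/2i\sigma+\mathcal O(|\sigma|^{-3})$ at both ends of the line. Rescaling $\sigma$, we obtain
\be
 |E_q|\leq C|q|^{-1/2}(1+|q|\sigma^2)^{-1/2}\;,\qquad |D_q|\leq C|q|^{-1}(1+|q|\sigma^2)^{-1}\;.
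\ee
Now $\Theta_k=\tilde c_kE_q(\sigma)$ and $\Phi_k=\sqrt\lambda\,\tilde c_kD_q(\sigma)$, up to corrections which are bounded by $|w_k|$ and, because $\eta$ is even, vanish for $|u-u_k|>\epsilon$. Summing over $k$ with the help of (\ref{U}),
\be\label{bounds}
 \|M\|_{4,1}+\|\Theta\|_{4,\infty}\leq C\;,\qquad \|\Theta\|_{4,2}^2+\|\Phi\|_{4,\infty}\leq C\lambda^{1/2}\;,\qquad \|\Phi\|_{4,1}\leq C\lambda\;.
\ee

Let $\cL_M$ be $\cL$ with $M$ in place of $\cV$. The kicked problem $\cL_M\beta=0$ is solved by $\beta=e^{iu\partial^2/\lambda}B$, where
\be\label{Dyson}
 B(u)=\sum_{n\geq0}(-i)^n\sum_{k_1,\dots,k_n}\ \int\limits_{s_1<\dots<s_n<u}\ \prod_{j=1}^n\big[\ud s_j\,w_{k_j}\eta(s_j-u_{k_j})\big]\ \tau_{k_n}(s_n)\cdots\tau_{k_1}(s_1)\,1
\ee
and $\tau_k(s)$ sends $e^{iK\cdot y}$ to $e^{is(2qQ+q^2)/\lambda}e^{i(K+k)\cdot y}$. This series converges absolutely, with $\|\beta\|_{4,\infty}\leq\exp\|M\|_{4,1}\leq C$. The coefficients $B_K(u)$ tend to $\delta_{K0}$ as $u\to-\infty$, and to limits $B_K^+$ as $u\to+\infty$.

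For a function $f$, write $T_f:=[\partial^2,f]=2f'\partial+f''$. Our approximate solution is
\be\label{b}
 b:=e^{-i\Theta}\big(\beta+\lambda^{-1}T_\Phi\beta\big)\;.
\ee
By (\ref{bounds}) and the equations for $\Theta$ and $\beta$, it has the regularity required in (\ref{L}). Direct calculation gives
\be
 e^{i\Theta}\cL\,e^{-i\Theta}=\cL_M-\lambda^{-1}\big(iT_\Theta+\Theta'^2\big)\;,\qquad [\cL_M,T_\Phi]=iT_\Theta+\lambda^{-1}[\partial^2,T_\Phi]+2\Phi'M'\;.
\ee
The terms $\lambda^{-1}T_\Theta\beta$, which decay too slowly to be integrable, cancel in $\cL b$. We are left with
\be\label{res}
 e^{i\Theta}\cL b=-M_1\beta+\lambda^{-2}R\beta\;,
\ee
where
\be
 M_1:=\lambda^{-1}\big(\Theta'^2-2\Phi'M'\big)\;,\qquad R:=4\Phi''\partial^2+4\Phi'''\partial+\Phi''''-iT_\Theta T_\Phi-\Theta'^2T_\Phi\;.
\ee
From (\ref{bounds}) we have $\|M_1\|_{3,1}\leq C\lambda^{-1/2}$. Each term of $R\beta$ is linear in $\Phi$. Estimating $\Phi$ in $L^1$ and the other factors in $L^\infty$ gives $\|R\beta\|_{0,1}\leq C\lambda$. Since $\|e^{-i\Theta}\|_{0,\infty}\leq\exp\|\Theta\|_{0,\infty}$, we conclude that
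\be\label{small}
 \|\cL b\|_{0,1}\leq C\lambda^{-1/2}\;.
\ee

\subsection{The S--matrix}
The coefficients of $\Theta$ and $\Phi$ vanish as $u\to\pm\infty$, and therefore so do those of $b-\beta$. By (\ref{Z}) and dominated convergence, $\hat b(t)$ tends strongly to $1$ as $t\to-\infty$, and as $t\to+\infty$ to
\be
 \tilde S:=\sum_KB_K^+\,e^{iQ^3/3\lambda}\,e^{iQx}e^{-i\Omega p}\;.
\ee
Removing the factors $e^{iQ^3/3\lambda}$ changes this by at most $\|\beta\|_{3,\infty}/3\lambda$ in norm. We claim that what remains tends to $S_\star$ as $\epsilon\to0$ at fixed $\lambda$.

In this limit a term of (\ref{Dyson}) vanishes unless $v_{k_1}\leq\dots\leq v_{k_n}$. If these inequalities hold, each $s_j$ is set to $u_{k_j}$, and the ordering of the integrals leaves a factor $1/n_v!$ for each velocity $v$ which occurs $n_v$ times. The phase in $\tau_k(u_k)$ is $e^{-i\omega(Q+q/2)}$, which is exactly that in the operator product
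\be
 e^{ik\cdot Y}\,e^{iQx}e^{-i\Omega p}=e^{-i\omega(Q+q/2)}\,e^{i(Q+q)x}e^{-i(\Omega+\omega)p}\;.
\ee
So we obtain the expansion of (\ref{Sstar}). The limit may be taken termwise, since each term is bounded by $\prod_j|w_{k_j}|$ and the whole $n$th order by $(\sum_k|w_k|)^n/n!$. We now fix $\epsilon$ small enough that $\|\tilde S-S_\star\|\leq C/\lambda$. As $S_\star$ is unitary, $\tilde S$ is invertible for large $\lambda$.

We know that $G^\dagger\hat b$ converges strongly at both ends. It follows that the wave operators $\Gamma_\pm=\lim_{t\to\pm\infty}G(t)^\dagger$ exist as isometries, and (\ref{transfer}) and (\ref{small}) give
\be\label{Gamma}
 \|\Gamma_--\hat b(0)\|\leq C\lambda^{-1/2}\;,\qquad \|\Gamma_--\Gamma_+\tilde S\|\leq C\lambda^{-1/2}\;.
\ee
To see that they are unitary, take $\lambda$ so large that these bounds are below $1/3$, and replace $U$ by $gU$ with $0\leq g\leq1$. The first bound holds for all such $g$, so $\|\hat b(0)\varphi\|\geq\frac23\|\varphi\|$ throughout. Moreover $\hat b(0)$ is a norm convergent power series in $g$, equal to $1$ at $g=0$. By the method of continuity it is invertible up to $g=1$, with inverse of norm at most $3/2$. The first bound then makes $\Gamma_-$ invertible, and the second makes $\Gamma_+$ surjective.

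Strong convergence of unitary operators to a unitary limit implies that of their adjoints. Hence $S=\Gamma_+^\dagger\Gamma_-$ exists and is unitary. Finally $\|S-\tilde S\|=\|\Gamma_--\Gamma_+\tilde S\|$, and (\ref{main}) follows.

\subsection{The rate of convergence}
To show that the exponent is optimal, take $U=2c\cos x$ with $c\neq0$, so that $S_\star=e^{-iW_0(x)}$. Keep (\ref{b}), but let $\beta$ solve $\cL_M\beta=M_1\beta$ instead. The right side of (\ref{res}) becomes $\lambda^{-1}T_\Phi(M_1\beta)+\lambda^{-2}R\beta$, whose norm is $\mathcal O(\lambda^{-1})$. As before, it follows that $S=\sum_KB_K^+e^{iQx}+\mathcal O(\lambda^{-1})$, where $B$ is now the Dyson series generated by $M+M_1$.

At order $n$ in this series, each phase $e^{is(2qQ+q^2)/\lambda}$ differs from $1$ by at most $Cn\min(1,|s|/\lambda)$. For $|u|>1$ we have $M=0$, and the coefficients of $M_1$ are bounded by $C/(\lambda+u^2)$. Dropping the phases therefore costs $\mathcal O(\lambda^{-1}\log\lambda)$, after which the series sums to $\exp[-i\int\ud u\,(M+M_1)]$. Letting $\epsilon\to0$, we find
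\be
 S=\exp\big[-iW_0(x)-i\lambda^{-1/2}W^{(1)}(x)\big]+\mathcal O(\lambda^{-1}\log\lambda)\;,
\ee
where $W^{(1)}$ is a real trigonometric polynomial independent of $\lambda$. Its coefficient of $e^{2ix}$ is
\be
 -c^2\!\int\!\ud\sigma\,E_1^2+2c^2D_1(0)I_1=\frac{i\,c^2I_1}{\sqrt2}\;.
\ee
Here we used $D_1(0)=i/2$ and $\int\ud\sigma\,E_1^2=iI_1(1-1/\sqrt2)$, the latter following from two integrations by parts on $\sigma>0$. So $W^{(1)}\neq0$, and $\lambda^{1/2}\|S-S_\star\|$ has a nonzero limit. This completes the proof.

\section{Examples and extensions}
\subsection{Two waves}
Take $U=A\cos(\omega t+qx)+A'\cos(\omega't+q'x)$, with $A,A'>0$ and $v_k<v_{k'}$. (Primes now label the second wave.) Put $\kappa=A\sqrt{\pi/|q|}$ and $\xi=k\cdot Y+\arg w_k$, and define $\kappa'$ and $\xi'$ in the same way. Then
\be\label{Harper}
 S_\star=e^{-i\kappa'\cos\xi'}\,e^{-i\kappa\cos\xi}\;,\qquad [\xi,\xi']=i\vartheta\;,\qquad \vartheta=k\wedge k'=\frac{k_+k_1'-k_1k_+'}{eF}\;,
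\ee
where $k_+=eF\ell\omega$ and $k_1=q/\ell$. This is the kicked Harper operator \cite{LKFA}, with $\vartheta$ as its Planck constant. The phases $\arg w_k$ and $\arg w_{k'}$ can be removed by a unitary translation of $Y$, so its spectrum does not depend on $\lambda$. The Hausdorff distance between the spectra of two unitary operators is at most their norm distance. The spectrum of $S$ therefore converges to that of (\ref{Harper}), at rate $\lambda^{-1/2}$.

Do the scattering phases really depend on the noncommutativity? Let $\kappa,\kappa'\leq\pi/2$ and write the spectrum as $\{e^{iz}\}$. For $\vartheta=2\pi$ the operators $e^{i\xi}$ and $e^{i\xi'}$ commute, and their joint spectrum is the whole torus. For $\vartheta=\pi$ they anticommute, and decompose into the Pauli blocks $e^{i\zeta}\sigma_3$ and $e^{i\zeta'}\sigma_1$ with arbitrary angles $\zeta,\zeta'$. On these blocks $\cos z=\cos(\kappa\cos\zeta)\cos(\kappa'\cos\zeta')$. The limiting phases thus fill the different intervals
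\be
 |z|\leq\kappa+\kappa'\quad(\vartheta=2\pi)\;,\qquad |z|\leq\arccos(\cos\kappa\,\cos\kappa')\quad(\vartheta=\pi)\;.
\ee

We remark that it matters that the probe is extended. If instead $U$ is continuous and $\int\ud t\,\sup_x|U|<\infty$, then $S\to1$. Even with the factor $\lambda^{-1/2}$ removed from (\ref{H}), dominated convergence in the Dyson series gives the strong limit $\exp[-i\int\ud t\,U(t,Y^1)]$, since $G_0\to1$ strongly. This eikonal phase involves only one coordinate, and is commutative.

\subsection{Finite pulses}
The effect does not need a field of infinite duration. Replace $\Pi$ in (\ref{H}) by $p+\lambda\alpha(s)$, where $s=t/\lambda$ runs over a finite interval $[0,s_*]$ and $\alpha$ is smooth. The local field is $F\dot\alpha(s)$, and the constant field is $\alpha=s$. Let $U$ contain finitely many waves, and suppose that all solutions $s_1<s_2<\dots$ of the equations $2\alpha(s)=v_k$ are interior points with $\dot\alpha\neq0$. In the interaction picture based at $s=0$,
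\be
 H_I\,\ud t=\lambda^{1/2}\sum_kc_k\,e^{i\lambda\phi_k(s)}\,e^{iqx_s}\,\ud s\;,\qquad \phi_k=\omega s+2q\!\int_0^s\!\alpha\;,\qquad x_s=x+2sp\;.
\ee
Define $W_j(\xi)=\sum_kc_k\,I_{q\dot\alpha(s_j)}\,e^{i\lambda\phi_k(s_j)}e^{iq\xi}$, summed over the waves resonant at $s_j$. Then, for $\lambda\geq2$ and with $C$ now depending on $U$ and $\alpha$, the propagator $G$ across the pulse obeys
\be\label{pulse}
 \Big\|\Big(G-\overleftarrow{\prod_j}\,e^{-iW_j(x_{s_j})}\Big)\psi\Big\|\leq C\lambda^{-1/2}\log\lambda\ \big(\|\psi\|+\|p\psi\|\big)\;.
\ee
To prove this, set
\be
 \Theta(s,\xi)=\lambda^{1/2}\sum_kc_k\,e^{iq\xi}\int_0^s\!e^{i\lambda\phi_k}-\sum_{s_j<s}W_j(\xi)\;.
\ee
Near a stationary point, change variables to make $\phi_k$ exactly quadratic. This gives a Fresnel integral plus a remainder, and one integration by parts bounds both the remainder and the contributions from elsewhere. The coefficients of $\Theta$ are thus at most $C/(1+\lambda^{1/2}d)$, where $d(s)$ is the distance to the nearest $s_j$ (or $1$ if there are none).

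Let $\varphi(s)$ be $\psi$ acted on by the kicks with $s_j<s$. The vector $e^{-i\Theta(s,x_s)}\varphi(s)$ is continuous in $s$, because the jump of $\Theta$ cancels each new kick. Since $x_s=e^{isp^2}xe^{-isp^2}$, it solves the Schr\"odinger equation up to the term $[p^2,e^{-i\Theta}]\varphi$. Each kick changes $p$ by a bounded operator, so this term has norm at most $C(\|\psi\|+\|p\psi\|)/(1+\lambda^{1/2}d)$. Integrating over $s$, and using $\Theta(s_*,\cdot)=\mathcal O(\lambda^{-1/2})$, gives (\ref{pulse}).

For waves $k,k'$ of different velocities, resonant at $s$ and $s'$, the arguments of the kicks obey
\be
 [\,qx_s,\,q'x_{s'}]=2iqq'(s'-s)=i\,k\wedge k'\;\frac{s'-s}{\alpha(s')-\alpha(s)}\;.
\ee
The parameter $1/eF$ in (\ref{NC}) is therefore replaced by $1/e\bar F$, where $\bar F$ is the mean field between the two resonances.

\section{Lightfront zero modes}
What of the zero modes themselves? Suppose, as envisaged in \cite{HIM}, that they are all that is left of a complex scalar field. In the Lagrangian, the covariant derivative $D_+$ appears only multiplied by $\partial_-\phi$ or its conjugate, and these vanish. For a plane wave of any profile $a(x^+)$, the crossed field being $a=eFx^+$, the action is then
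\be
 -\int\!\ud x^+\ud^2x^\perp\ \Big\{|(-i\partial_1+a)\phi|^2+|\partial_2\phi|^2+P\big(|\phi|^2,x^+,x^\perp\big)\Big\}\;,
\ee
up to normalisation. Here $P$ contains the mass, any self--interaction and any scalar probe. There are no $x^+$ derivatives, so the change of variables
\be
 \phi=e^{-ia(x^+)x^1}\tilde\phi\;,
\ee
which has unit Jacobian, removes $a$ completely and leaves $P$ unchanged. Correlation functions of $\phi$ differ from those at $F=0$ only by these phases, and those of $|\phi|^2$ do not differ at all. In particular, the zero mode propagator and the massless solutions of \cite{HIM} are the free ones dressed by this phase. For any mass, the theory of the zero modes alone is the ordinary commutative theory at $F=0$.

Zero modes do have a role in (\ref{Sstar}), but they are those of the {\it probe}. The waves in $U$ carry no $k_-$, and are the functions on the noncommutative plane. The states on which they act have $p_-\neq0$.

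\section{Conclusions}
We have shown that a strong crossed field does give rise to a lightlike noncommutative theory. Its coordinates are those of the turning point of the orbit, and its S--matrix is a velocity ordered product of Moyal exponentials, which approximates the exact S--matrix in norm at the optimal rate $\lambda^{-1/2}$. The modes with $p_-\neq0$ become highly excited, as found in \cite{HIM}, but they do not drop out. Their kinetic momentum orders the interactions, while the noncommuting degrees of freedom survive. The zero modes, taken alone, are insensitive to the field.

Our results concern probes which depend only on $x^+$ and $x^1$, and which are scaled with the field as in (\ref{scale}). We have also neglected radiation. Probes which transfer $p_-$, and hence the quantised photon field, are not covered by the proof and remain to be understood.

\begin{thebibliography}{99}
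\bibitem{Peierls} R.~Peierls, Z.\ Phys.\ 80 (1933) 763.
\bibitem{DJ} G.~Dunne and R.~Jackiw, Nucl.\ Phys.\ Proc.\ Suppl.\ 33C (1993) 114.
\bibitem{HI} T.~Heinzl and A.~Ilderton, {\it Noncommutativity from spectral flow}, arXiv:0704.3547.
\bibitem{AGM} O.~Aharony, J.~Gomis and T.~Mehen, JHEP 09 (2000) 023.
\bibitem{HIM} T.~Heinzl, A.~Ilderton and M.~Marklund, {\it Noncommutativity and the lightfront}, arXiv:0908.2917.
\bibitem{BH} C.~Bachas and C.~Hull, {\it Null brane intersections}, hep-th/0210269.
\bibitem{PS} A.~Pinzul and A.~Stern, {\it Space-time noncommutativity from particle mechanics}, hep-th/0402220.
\bibitem{Sykora} A.~Sykora, {\it Noncommutative spaces as quantized constrained Hamiltonian systems}, arXiv:2601.04229.
\bibitem{Ritus} V.~I.~Ritus, J.\ Sov.\ Laser Res.\ 6 (1985) 497.
\bibitem{AM} N.~Ashby and S.~C.~Miller, Phys.\ Rev.\ 139 (1965) A428.
\bibitem{AEGS} J.~E.~Avron, A.~Elgart, G.~M.~Graf and L.~Sadun, J.\ Math.\ Phys.\ 43 (2002) 3415.
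\bibitem{BKMW} S.~Burkhardt, M.~Kraft, R.~Mannella and S.~Wimberger, {\it Noise assisted transport in the Wannier-Stark system}, arXiv:1302.1602.
\bibitem{RN} C.~V.~Raman and N.~S.~Nagendra Nath, Proc.\ Indian Acad.\ Sci.\ A 2 (1935) 406.
\bibitem{Kato} T.~Kato, Studia Math.\ 31 (1968) 535.
\bibitem{LKFA} P.~Leboeuf, J.~Kurchan, M.~Feingold and D.~P.~Arovas, Phys.\ Rev.\ Lett.\ 65 (1990) 3076.
\end{thebibliography}

\end{document}
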